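\documentclass[reprint,nofootinbib,amsmath,amssymb,aps,prd]{revtex4-1}

\usepackage{amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\DE}{\mathscr{D}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\rk}{\mathfrak{r}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Universal Einstein-Yang-Mills fields in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Einstein-Yang-Mills field is called universal if every higher-order correction to its field equations amounts to a shift of the gravitational and cosmological constants. We determine all such fields in four dimensions, for any compact semisimple gauge group and any cosmological constant. They form five explicit families: the Einstein static universe with a meron, abelian fields accompanied by gravitational waves on a product of two surfaces, and null Yang-Mills waves in flat, anti-Nariai and anti-de Sitter backgrounds. The previously classified fields with vanishing corrections are a subfamily of the waves in flat space. The anti-de Sitter family contains waves that exist for $SU(3)$ but not for $SU(2)$.
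\end{abstract}

\maketitle

\section{Introduction \& Summary}

Some solutions of Einstein's equations survive the addition of arbitrary higher-order terms to the action. Plane waves were among the first examples \cite{guven,horowitz}. For vacuum metrics, Coley et al.\ \cite{CGHP} distinguished two versions of this property: the corrections may vanish, or they may merely shift the cosmological constant $\Lambda$. The second version admits many more solutions \cite{HPP14,HMPP,HPP17}.

With matter, the first version is well understood. Building on the Maxwell case \cite{KO} and on \cite{VSIgauge}, Kuchynka \cite{K} showed that all corrections to an Einstein-Yang-Mills (EYM) field vanish precisely when both fields have vanishing scalar invariants and obey two quadratic conditions. This forces $\Lambda=0$ and a null field strength that is constant on flat wave fronts. Ortaggio \cite{O} then studied four-dimensional Einstein-Maxwell fields for which the corrections only renormalize the two constants in the Einstein equation. He classified the non-null ones and treated a special class of null ones. For gauge fields, particular families are known to extend to modified theories, among them plane waves \cite{GST} and merons \cite{DG}.

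Here we solve the classification problem for the second version in four-dimensional EYM theory. The main result (Theorem \ref{main}) reads as follows.

\textit{An EYM field with nowhere vanishing field strength is universal if and only if it is locally one of: the Einstein static universe with a meron; an abelian field with a gravitational wave on a product of two surfaces; or a null wave in a flat, anti-Nariai or anti-de Sitter background, with a profile built from finitely many exponentials or Poisson kernels.}

No symmetry, algebraic type or Kundt property is assumed. The four-dimensional case of the theorem of \cite{K} is recovered as a special case in section \ref{consequences}. We do not treat higher dimensions.

As EYM solutions, these fields belong to known classes. The static meron appears in \cite{hosotani,canfora}, the second family is that of \cite{O} embedded in the gauge group, and gravitating null Yang-Mills waves were constructed in \cite{guvenEYM,fuster,cariglia,gleiser}. What is new is the determination of the universal members and the proof that there are no others. The argument of \cite{O} relies on the known list of homogeneous Einstein-Maxwell solutions. We instead use Lagrangians that contain a factor vanishing on the given solution. The null case then reduces to a problem on finite sums of squares of holomorphic functions, which is solved in the Appendix.

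\section{Higher corrections and universal fields}\label{setting}

Spacetime is smooth, connected, oriented and four-dimensional, with signature $(-+++)$. The gauge algebra $\lie\subset\mathfrak{u}(d)$ is semisimple, so its elements are traceless. We put $\ip{X}{Y}=-\Tr XY$, extend this bilinearly to $\lie_{\mathbb C}$, and write $|X|^2=\ip{X}{\bar X}$. The theories considered have the action
\begin{equation}\label{action}
\int\de^4x\,\frac{\sqrt{-g}}{16\pi}\Big\{R-2\Lambda-\frac{\kappa_0}{2}\ip{F_{ab}}{F^{ab}}+L\Big\},
\end{equation}
with $\kappa_0>0$ and $F=\de A+A\wedge A$. For $L=0$ the field equations are
\begin{equation}\label{EYM}
S_{ab}=\kappa_0T_{ab},\qquad R=4\Lambda,\qquad \DE^aF_{ab}=0,
\end{equation}
where $S_{ab}$ is the tracefree Ricci tensor and $T_{ab}$ is the tracefree part of $\ip{F_{ac}}{F_b{}^c}$.

By a \textit{covariant} we mean a tensor built polynomially, with constant coefficients, from the metric, the volume form, the Riemann tensor, $F$ and their covariant derivatives of any order. Gauge indices are saturated by traces of matrix products. For a $\lie$-valued covariant, one product is projected onto $\lie$ instead. A scalar covariant is an \textit{invariant}. An invariant $L$ defines corrections $\Gc[L]$ and $\Jc[L]$ by
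\begin{equation}
\delta\!\int\!\sqrt{-g}\,L=\int\!\sqrt{-g}\,\big(\Gc^{ab}\delta g_{ab}+\ip{\Jc^a}{\delta A_a}\big).
\end{equation}
Following \cite{O}, we call a solution of \eqref{EYM} \textit{universal} if, for every invariant $L$,
\begin{equation}\label{universal}
\Gc_{ab}[L]=b_1T_{ab}+b_2g_{ab},\qquad \Jc_a[L]=0,
\end{equation}
with constants $b_1,b_2$ that may depend on $L$ and on the solution. By linearity, complex $L$ may be used as well. We assume throughout that $F$ vanishes nowhere.

Two consequences of \eqref{universal} will be used repeatedly. First, the square of the Weyl tensor gives the Bach tensor. Since $R$ is constant, this yields
\begin{equation}\label{bach}
\Box S_{ab}+2C_{acbd}S^{cd}-2\big(S_{ac}S_b{}^c-\tfrac14g_{ab}S_{cd}S^{cd}\big)=b\,S_{ab}
\end{equation}
with a constant $b$. Second, if a covariant $Z$ vanishes on the solution and $Y$ is any covariant of the same type, the variation of the Lagrangian $Y\cdot Z$ is simply $Y\cdot\delta Z$.

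We use the Newman-Penrose and GHP equations in their standard form \cite{stephani,PR}, with null frame $(\ell,n,m,\bar m)$. The projector onto the plane of $m$ and $\bar m$ is $\Pi_{ab}$.

\section{Universal solutions}

We start with two necessary conditions. The first is the analogue of a vacuum result of \cite{HPP14}.

\begin{propos}\label{CSI}
All invariants of a universal field are constant.
\end{propos}

\begin{proof}
Let $I$ be a real invariant and $\psi$ a polynomial. Under $\delta g=2\varpi g$ we have $\delta I=\mathcal{P}\varpi$ for a linear differential operator $\mathcal P$. Hence
\[
2\,\Gc^a{}_a[\psi(I)]=4\psi(I)+\mathcal{P}^*\psi'(I),
\]
and this must be constant. Suppose $\de I\neq0$ somewhere, and take a curve on which $I$ is a coordinate. Along it $\mathcal P^*\psi'(I)=\sum_{j\geq0}a_j(I)\psi^{(j+1)}(I)$, a finite sum with $a_j$ independent of $\psi$. Thus $4\psi'+\sum_j(a_j\psi^{(j+1)})'=0$ for all $\psi$. Starting from the highest derivative, all the $a_j$ vanish. This leaves $\psi'=0$, which is absurd.
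\end{proof}

In an orthonormal frame $(e_0,e_i)$, put $\phi_i=E_i+iB_i$, where $E_i$ and $B_i$ are the electric and magnetic fields. We call $F$ null if $F_{ab}\ell^b=0=F_{[ab}\ell_{c]}$ for a null vector $\ell$.

\begin{propos}\label{algebraic}
For a universal field, either $F$ is null, or there are constants $s>0$, $z\in\mathbb C$, $\rk\in\{1,2,3\}$ and frames in which $\phi_i=0$ for $i>\rk$ and
\begin{equation}\label{normal}
\ip{\phi_i}{\bar\phi_j}=s\delta_{ij},\quad \ip{\phi_i}{\phi_j}=z\delta_{ij}\qquad(i,j\leq\rk).
\end{equation}
In the latter case, every symmetric rank-2 covariant satisfies $Y_{ij}\propto\delta_{ij}$ for $i,j\leq\rk$.
\end{propos}

\begin{proof}
Regard $\phi$ as a $3\times\dim\lie$ matrix, on which Lorentz transformations act through $SO(3,\mathbb C)$. Put $N=\phi\phi^T$ and $M=\phi\phi^\dagger$. Tracefree symmetric tensors correspond to Hermitian $3\times3$ matrices. In particular $T$ corresponds to $M$, with $T_{00}=\frac12\tr M$ and $T_{ij}=T_{00}\delta_{ij}-\mathrm{Re}\,M_{ij}$.

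A tracefree variation of $g$, suitably normalized, is a Hermitian matrix $h$ acting by $\delta\phi=h\bar\phi$. Therefore
\[
\delta N=hM^T+Mh^T,\qquad\delta M=h\bar N+Nh.
\]
If $\delta L$ is algebraic in $h$, then \eqref{universal} requires it to be a constant multiple of $\tr(h^TM)$.

From $\delta\tr N^2=4\tr(h^TNM)$ we get $Z\equiv(N-z)M=0$ for a constant $z$. Using $\bar M(N-z)=Z^T=0$, we next find $\delta\tr(Z\bar M)=2\tr(h^TM\bar MM)$. Hence
\[
M\bar MM=(\phi^TM)^\dagger(\phi^TM)=s^2M
\]
for a constant $s\geq0$.

Let $W$ be the common column space of $\phi$ and $M$. If $s=0$, then $\phi^TM=0$. So $W$ is totally isotropic, hence a null line, and $F$ is null.

If $s>0$, the map $x\mapsto M\bar x/s$ is an antilinear involution of $W$. Its nonzero fixed vectors satisfy $s\,x^Tx=|\phi^\dagger\bar x|^2>0$. Thus $W$ has an orthonormal basis of fixed vectors, which extends to an oriented orthonormal basis of $\mathbb C^3$. In this basis $M$ and $N$ equal $s$ and $z$ times the projector onto $W$, which is \eqref{normal}. The rank $\rk=\tr(M\bar M)/s^2$ is constant by Proposition \ref{CSI}.

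Finally, let $Y$ denote the matrix of the tracefree part of a covariant, and take $L=\tr(Y^TZ)$. For real symmetric $h$ supported on $W$ we have $\delta Z=2s^2h$, so $\delta L=2s^2\tr(Yh)$. This must vanish whenever $\tr h=0$, which proves the last claim.
\end{proof}

We shall see that $\rk=3$ leads to the meron, $\rk=2$ is impossible and $\rk=1$ leads to abelian fields. Together with the null case this gives the main result.

\begin{theorem}\label{main}
The families {\rm(I)--(V)} below are universal. Conversely, every universal EYM field with nowhere vanishing $F$ belongs to one of them near each point of an open dense subset of spacetime.
\end{theorem}

\subsection{Explicit form of the solutions in adapted coordinates}

Let $\gamma$ be a two-dimensional metric of constant curvature $K$, with Laplacian $\Delta$. For $K\neq0$ we write
\[
\gamma=\frac{4\,\de\zeta\de\bar\zeta}{|K|P^2},\qquad P=1+\epsilon\zeta\bar\zeta,\qquad\epsilon=\mathrm{sgn}\,K.
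\]
For $K=0$ we take $\gamma=\de\zeta\de\bar\zeta$, $P=1$ and $\epsilon=0$.

\medskip\noindent\textbf{(I) Static meron.} The spacetime is $\mathbb R\times S^3$ with spatial curvature $K$, and
\begin{equation}
A=\tfrac12\sigma^i\mathsf t_i,\qquad K=\frac{2\Lambda}{3}=\frac1{\kappa_0|\mathsf t_1|^2}.
\end{equation}
Here $\sigma^i$ are the left-invariant forms on $S^3$, with $\de\sigma^1=-\sigma^2\wedge\sigma^3$ and cyclically. The nonzero elements $\mathsf t_i\in\lie$ obey $[\mathsf t_i,\mathsf t_j]=\epsilon_{ijk}\mathsf t_k$.

\medskip\noindent\textbf{(II) Abelian fields on product waves.} The metric is
\begin{equation}\label{product}
\de s^2=2\,\de u\de r+(kr^2+2H)\,\de u^2+\gamma,
\end{equation}
with $H=H(u,\zeta,\bar\zeta)$ and $\Delta H=0$. The gauge field is abelian, $F=E\,\de u\wedge\de r+B\,\mathrm{vol}_\gamma$, with constant commuting $E,B\in\lie$. With $s=|E|^2+|B|^2>0$, one has $k=\Lambda-\kappa_0s/2$ and $K=\Lambda+\kappa_0s/2$.

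\medskip
In the remaining families
\begin{equation}\label{nullA}
A=\mathcal A(u,\zeta,\bar\zeta)\,\de u,\qquad T=\En\,\de u^2,
\end{equation}
where $\En=\gamma^{ij}\ip{\mathcal A_{,i}}{\mathcal A_{,j}}$. The profile $f=\mathcal A_{,\zeta}$ is holomorphic in $\zeta$, and $\En$ is a constant multiple of $P^2|f|^2$. All sums below are finite, and their parameters may depend on $u$. For each $u$, the vectors $v_j,v_j'\in\lie_{\mathbb C}$ are mutually orthogonal in the Hermitian product, and the $\zeta_j$ are distinct points of the unit circle.

\medskip\noindent\textbf{(III) Waves in flat space.} Here $\Lambda=K=0$ and
\begin{gather}
\de s^2=2\,\de u\big[\de r+(rH^{(1)}+H^{(0)})\de u+W_i\de x^i\big]+\gamma,\label{vsi}\\
f=\sum_je^{\xi_j\zeta}v_j.\label{fIII}
\end{gather}
The modulus $|\xi_j|$ is independent of $j$ and $u$. The metric functions are independent of $r$ and are constrained only by \eqref{EYM}.

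\medskip\noindent\textbf{(IV) Waves in anti-Nariai space.} The metric is \eqref{product} with $k=K=\Lambda<0$ and $\Delta H=-\kappa_0\En$, and
\begin{equation}\label{fIV}
f=\sum_j\frac{v_j}{(1-\bar\zeta_j\zeta)^2}.
\end{equation}

\medskip\noindent\textbf{(V) Waves in anti-de Sitter space.} Here $K=\Lambda/3<0$ and
\begin{equation}\label{ORR}
\de s^2=2w^2\de u\de r+\big[kw^2r^2+(w^2)_{,u}\,r+2wH\big]\de u^2+\gamma,
\end{equation}
with $(\Delta+2K)H=-\kappa_0\En/w$ and
\begin{equation}\label{wV}
w=Q/P,\qquad Q=\alpha(1+\zeta\bar\zeta)+\bar\beta\zeta+\beta\bar\zeta.
\end{equation}
The functions $\alpha(u)>0$ and $\beta(u)$ satisfy $k\equiv|K|(|\beta|^2-\alpha^2)\leq0$. Thus $Q=|q_1|^2+|q_2|^2$ for polynomials $q_1,q_2$ of degree at most one in $\zeta$, where we take $q_2=0$ if $k=0$. The profile is
\begin{equation}\label{fV}
f=\sum_j\frac{q_1v_j+q_2v_j'}{(1-\bar\zeta_j\zeta)^3},\qquad|v_j|=|v_j'|,
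\end{equation}
with the $v_j'$ omitted if $k=0$. In addition, either $\ip ff\equiv0$, or
\begin{equation}\label{siklos}
Q=\alpha|1-\bar\zeta_1\zeta|^2,\qquad f=\frac{v}{(1-\bar\zeta_1\zeta)^2}
\end{equation}
with $\zeta_1^2\ip vv/|v|^2$ a nonzero constant.

\section{Necessity}

\subsection{Non-null fields of rank three}

Here $T=2s(e_0\otimes e_0+g/4)$. Whenever $e$ is a unit vector and $e\otimes e$ is a covariant, so is $\nabla e\otimes\nabla e$, because $e^b\nabla_c(e_be_a)=\pm\nabla_ce_a$.

Since $s$ is constant, conservation of $T$ shows that $e_0$ is geodesic and has no expansion. By Proposition \ref{algebraic}, the squares of its vorticity and shear matrices are multiples of $\delta_{ij}$. A real $3\times3$ matrix with this property vanishes if it is antisymmetric, or symmetric and tracefree. Thus $\nabla e_0=0$. By \eqref{EYM}, spacetime is locally $\mathbb R\times S^3$ with $K=\kappa_0s=2\Lambda/3$.

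We now show that $E=0$. The condition $\Jc[S^{ab}T_{ab}]=0$ gives $\DE_0E_i=0$. In temporal gauge $A_i$ is therefore linear in time, and $B_i$ is at most quadratic. As $\ip{B_i}{B_i}$ is constant, the linear and quadratic terms vanish:
\[
\DE_{[i}E_{j]}=0,\qquad[E_i,E_j]=0.
\]
Also $\DE_iE_i=0$. In the Weitzenb\"ock formula for $E$, the gauge curvature enters through $\ip{F_{ij}}{[E_i,E_j]}=0$. Since $\ip{E_i}{E_i}$ is constant, the formula reduces to $0=|\DE E|^2+2K|E|^2$, so $E=0$.

The field is thus static and magnetic, and $\DE_iB_j$ is symmetric by \eqref{EYM}. Differentiating $\ip{B_i}{B_j}=s\delta_{ij}$ shows that $\ip{B_i}{\DE_kB_j}$ is antisymmetric in $ij$. Being symmetric in $jk$, it vanishes. Next, take $L=\ip{F_a{}^b}{[F_b{}^c,F_c{}^a]}$. By \eqref{EYM} and the Bianchi identity, $\Jc_b\propto[F^{cd},\DE_bF_{cd}]$. We therefore have
\begin{equation}\label{two}
\ip{B_k}{\DE_iB_j}=0,\qquad[B_j,\DE_iB_j]=0.
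\end{equation}

The polynomial $O(3)\times U(d)$ invariants of the matrices $F_{ij}$ are generated by complete contractions of products of traces \cite{procesi}. They are constant by Proposition \ref{CSI}, and they separate the orbits of this compact group. So $F_{ij}$ stays in a single orbit, and its derivative is tangent to that orbit:
\[
\DE_iB_j=[X_i,B_j]+O_{ijk}B_k,\qquad X_i\in\mathfrak u(d).
\]
By \eqref{two},
\[
|\DE B|^2=\ip{[B_j,\DE_iB_j]}{X_i}+O_{ijk}\ip{\DE_iB_j}{B_k}=0.
\]
The Ricci identity for the parallel field $B$ now states that $\mathsf t_i=-B_i/K$ obey $[\mathsf t_i,\mathsf t_j]=\epsilon_{ijk}\mathsf t_k$. Choose a left-invariant frame, and a gauge in which the $\mathsf t_i$ are constant. Then $A$ is the spin connection $\frac12\sigma^i\mathsf t_i$ plus a flat connection commuting with the $\mathsf t_i$, which can be gauged away. Since $s=K^2|\mathsf t_1|^2$, this is family (I).

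\subsection{Non-null fields of rank two}

Now $T=s(e_0\otimes e_0+e_3\otimes e_3)$, so $e_0\otimes e_0$ and $e_3\otimes e_3$ are polynomials in $T$. Let $\Pi$ project onto the plane of $e_1,e_2$. Let $V$ be any of the four vectors $\Pi\nabla_{e_I}e_J$ with $I,J\in\{0,3\}$. Then $V\otimes V$ is a covariant, and Proposition \ref{algebraic} forces $V=0$.

Contract \eqref{bach} with $\Pi^{ab}$. The Weyl term and the right-hand side drop out, leaving
\[
2\kappa_0s\sum_{i=1,2}\big(|\Pi\nabla_{e_i}e_0|^2+|\Pi\nabla_{e_i}e_3|^2\big)+2\kappa_0^2s^2=0.
\]
This is impossible.

\subsection{Non-null fields of rank one}

The self-dual part of $F$ is $\phi_1\omega$, where $\omega$ is a self-dual 2-form of constant nonzero norm. The Yang-Mills and Bianchi equations give $\DE^a(\phi_1\omega_{ab})=0$. As $\omega$ is invertible, $\DE_a\phi_1=i\theta_a\phi_1$ for a 1-form $\theta$. It is real because $|\phi_1|^2=s$ is constant.

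If $z\neq0$, the constancy of $\ip{\phi_1}{\phi_1}$ gives $\theta=0$. If $z=0$, then $\phi_1$ and $\bar\phi_1$ are linearly independent, and we use
\[
\Jc_b[T_{cd}T^{cd}]\propto\DE^a(\bar\phi_1\omega_{ab})+\text{c.c.}=-2i\bar\phi_1\theta^a\omega_{ab}+\text{c.c.}
\]
Again $\theta=0$. Hence the real and imaginary parts of $\phi_1$ are parallel, and they commute by the Ricci identity. The field is therefore abelian.

Moreover $\nabla^a\omega_{ab}=0$. In the principal null frame of $\omega$ this reads $\rho=\mu=\tau=\pi=0$. Since $S\propto2\Pi-g$, the $\ell\ell$, $nn$ and $mm$ components of \eqref{bach} reduce to the corresponding components of $\Box\Pi_{ab}=0$. These are $|\sigma|^2=0$, $|\lambda|^2=0$ and $\kappa\bar\nu=0$. Near each point of an open dense set we may thus take $\kappa=0$, after exchanging $\ell$ and $n$ if necessary.

The next lemma, which follows the corresponding steps in \cite{O}, then gives family (II).

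\begin{lemma}\label{productlemma}
Suppose that $\kappa=\sigma=\rho=\tau=\pi=\mu=\lambda=0$ and $R_{ab}=k(g-\Pi)_{ab}+K\Pi_{ab}+\psi\ell_a\ell_b$, with $k,K$ constant. Then the metric is locally \eqref{product}, with $\psi\,\ell\otimes\ell=-\Delta H\,\de u^2$.
\end{lemma}

\begin{proof}
The planes spanned by $(\ell,n)$ and by $(m,\bar m)$ are both integrable, so $g=g_2(y,x)+\gamma(y,x)$ in adapted coordinates. The leaves of the second distribution are totally geodesic, so $\gamma=\gamma(x)$. The second fundamental form of the first contains only $\nu$, so $\partial_ig_2\propto\ell\otimes\ell$. Also $[\partial_i,\ell]\propto\ell$.

Hence $g_2=2\,\de u\de r+2\mathcal H(u,r,x)\de u^2$. The Ricci tensor gives $\mathcal H_{,rr}=k$ and $\mathcal H_{,ri}=0$, and shows that $\gamma$ has curvature $K$. The term of $\mathcal H$ linear in $r$ is removed by reparametrizing $u$ and rescaling $r$. The $uu$ component gives the last claim.
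\end{proof}

\subsection{Null fields}\label{null}

Write $T_{ab}=\En\ell_a\ell_b$ with $\En>0$. Conservation gives $\kappa=0$, and the $\Pi$-trace of \eqref{bach} becomes $\En(|\sigma|^2+|\rho|^2)=0$. The spacetime is therefore of the Kundt class, and we take $\ell_a=u_{,a}$. Since $F$ vanishes on the hypersurfaces $u=\text{const}$, the potential can be put in the form \eqref{nullA}. The Yang-Mills equation says that $\mathcal A$ is harmonic on the wave surfaces, so $f$ is holomorphic.

The Ricci identities give $\Psi_0=\Psi_1=0$. By Proposition \ref{CSI}, $\Psi_2$ is constant, and a Bianchi identity gives $\tau\Psi_2=0$. In a parallelly propagated frame, $\tau$, $\Phi_2$ and $\Psi_3$ are constant along the rays. They satisfy
\begin{equation}\label{GHP}
\begin{gathered}
\eth\tau=\tau^2,\qquad\eth'\tau=|\tau|^2+\Psi_2+\Lambda/3,\\
\eth\Phi_2=\tau\Phi_2,\qquad\eth\Psi_3=2\tau\Psi_3\quad(\text{the last if }\Psi_2=0).
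\end{gathered}
\end{equation}
The wave surfaces have curvature $K=\Lambda/3-2\,\mathrm{Re}\,\Psi_2$. Because $\ell$ is a gradient, $\eth$ acts on a quantity of boost weight $b$ as $\hat\eth-b\tau$, where $\hat\eth$ is intrinsic to the wave surface.

There are two possibilities. If $\Psi_2\neq0$, then $\tau=0$, $\Psi_2=-\Lambda/3$ and $K=\Lambda\neq0$, and we put $w=1$. If $\Psi_2=0$, then $K=\Lambda/3$, and \eqref{GHP} says that $\tau=-\delta\ln w$ for a positive function $w$ with
\begin{equation}\label{hess}
\nabla_i\nabla_jw=-Kw\gamma_{ij}.
\end{equation}

In both cases $\nabla_a\ell_b=t_a\ell_b+\ell_at_b$, where $t\cdot\ell=0$ and the transverse part of $t$ is $-\de\ln w$. Let $\chi$ be constant along the rays. Then $\Box\chi=\Delta\chi-2t\cdot\nabla\chi$ and $\Box\ell_a=\Lambda\ell_a$, which give
\begin{equation}\label{box}
\Box(\chi\ell_a\ell_b)=\Big[w\Delta\frac\chi w+\Big(2\Lambda+\frac{\Delta w}w\Big)\chi\Big]\ell_a\ell_b.
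\end{equation}
Here $\Delta w/w$ is constant, and $C_{acbd}\ell^c\ell^d$ is a constant multiple of $\ell_a\ell_b$. So \eqref{bach} becomes
\begin{equation}\label{eigen}
\Delta(\En/w)=c_0\,\En/w
\end{equation}
with a spacetime constant $c_0$. Lemma \ref{profiles} in the Appendix solves this equation and leaves three cases.

\medskip\noindent\textit{Case (a): $K=0$ and $w$ constant.} Then $\Lambda=\tau=\Psi_2=0$. Kundt metrics with these properties and aligned pure radiation have the form \eqref{vsi}; see Chap.~31 of \cite{stephani}. Together with \eqref{fIII}, this is family (III).

\medskip\noindent\textit{Case (b): $K<0$ and $w$ constant.} Now $\Psi_2\neq0$, $\Lambda<0$ and $f$ is given by \eqref{fIV}. Choose the frame with $\Psi_3=0$. The Bianchi identities give $\pi=\mu=0$. The Ricci identities then show that $\lambda$ is constant along the rays and that $\eth\lambda=0$. So $|\lambda|^2=P^4|q(u,\zeta)|^2$ with $q$ holomorphic. We claim that $q=0$.

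The unit self-dual 2-form $\omega$ of this frame is the simple eigenvector of the Weyl operator, whose eigenvalues are constant. Hence $\omega\otimes\omega$ is a polynomial in the Weyl tensor. Since $2\Pi-g\propto\omega\cdot\bar\omega$, the tensor square of $2\Pi-g$ is a covariant. As for unit vectors above, so is
\[
X_{ab}=\nabla^c\Pi_{ad}\nabla_c\Pi_b{}^d=2|\lambda|^2\ell_a\ell_b.
\]

Take $L=X^{ab}(S_{ab}-\kappa_0T_{ab})$, whose second factor vanishes on the solution. The tensor $X$ is tracefree and divergence-free, and $X^{ab}F_{ac}=0$. Using \eqref{box} and $R_{acbd}\ell^c\ell^d=-\Lambda\ell_a\ell_b$, we find
\[
\Gc_{ab}[L]=-\tfrac12\Box X_{ab}-R_{acbd}X^{cd}=-\big(\Delta|\lambda|^2\big)\ell_a\ell_b.
\]
Universality therefore requires, for a constant $c$,
\begin{equation}\label{qeq}
P^2\partial_\zeta\partial_{\bar\zeta}\big(P^4|q|^2\big)=c\,P^2|f|^2.
\end{equation}

Suppose $q\not\equiv0$. Treat $\bar\zeta$ as an independent variable and fix it at a generic value. Then \eqref{qeq} is a first-order linear differential equation for $q$ with rational coefficients. So $q$ continues analytically to a generic point of the circle $P=0$. There the left-hand side is $12P^4|q|^2+O(P^5)$, while $f\neq0$. This gives first $c=0$ and then $q=0$, a contradiction.

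Thus $\lambda=0$, and Lemma \ref{productlemma} gives family (IV).

\medskip\noindent\textit{Case (c): $K<0$ and $w$ nonconstant.} Now $\Psi_2=0$ and $c_0=6|K|$, with $w$ and $f$ given by \eqref{wV} and \eqref{fV}. Consider the spinor Lagrangians
\[
\Psi^{ABCD}\ip{\varphi_{AB}}{\varphi_{CD}},\qquad\Psi_{AB}{}^{CD}\Psi_{CD}{}^{EF}\Psi_{EF}{}^{AB},
\]
where $\varphi_{AB}=\Phi_2o_Ao_B$ is the self-dual field strength. For both, $\partial L/\partial\Psi$ is a nonzero constant multiple of $\vartheta\,o_Ao_Bo_Co_D$, with $\vartheta=\ip{\Phi_2}{\Phi_2}$ and $\vartheta=\Psi_3^2$ respectively. The terms of the variation without derivatives vanish, because they contract $o^A$ with $o_A$. So the tracefree part of $\Gc$ is proportional to
\[
\nabla^C{}_{A'}\nabla^D{}_{B'}(\vartheta\,o_Ao_Bo_Co_D)=\big[(\eth-\tau)^2\vartheta\big]\,o_Ao_B\bar o_{A'}\bar o_{B'}.
\]
By \eqref{GHP}, the bracket equals $2\tau^2\ip{\Phi_2}{\Phi_2}$ and $12\tau^2\Psi_3^2$ respectively. Hence
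\begin{equation}\label{chiral}
\tau^2\ip{\Phi_2}{\Phi_2}=c_1\En,\qquad\tau^2\Psi_3^2=c_2\En
\end{equation}
with complex constants $c_1,c_2$.

The operator $\hat\eth$ annihilates $\delta w$, $\Phi_2$ and $w\Psi_3$. So $c_1w^2\En$ and $c_2w^4\En$ are annihilated by $\delta$. If the corresponding constant is nonzero, the real function $w^2\En$ or $w^4\En$ is therefore constant on each wave surface. By \eqref{hess}, $k=|\nabla w|^2-|K|w^2$ is also constant there, and
\[
\Delta w^{-j}=\big[j(j-1)|K|+j(j+1)k/w^2\big]w^{-j}.
\]
If $c_2\neq0$, equation \eqref{eigen} requires $w^{-5}$ to have eigenvalue $6|K|$. This is impossible for nonconstant $w$, so $\Psi_3=0$.

If $c_1=0$, then $\ip ff=0$. If $c_1\neq0$, then $w^{-3}$ has eigenvalue $6|K|$, so $k=0$ and $|f|^2\propto Q^{-2}$. This gives \eqref{siklos}. Direct substitution shows that the first condition in \eqref{chiral} is then the constancy of $\zeta_1^2\ip vv/|v|^2$.

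Finally, every Kundt spacetime of Petrov type N or O with a cosmological constant and aligned pure radiation has the Ozsv\'ath-Robinson-R\'ozga form \eqref{ORR}, which has constant curvature for $H=0$ \cite{ORR,GP,Onote}. We have arrived at family (V).

\section{Sufficiency}

We prove more than \eqref{universal}. On each family, \textit{every} symmetric rank-2 covariant $\Gc$ is a constant combination of $T$ and $g$, and every $\lie$-valued vector covariant $\Jc$ vanishes.

\subsection{The meron}

The Riemann tensor and $F$ are parallel. All building blocks thus have even rank, so $\Jc=0$. The tensor $\Gc$ is parallel. It is also invariant under spatial rotations, since these preserve $F$ up to a gauge transformation. It is therefore a constant combination of $e_0\otimes e_0$ and $g$. This is the isotropy argument of \cite{bleecker,CGHP}.

\subsection{Counting powers}

For the other families we use a coordinate version of the balanced tensors of \cite{PPCM,HPP14}. Give a coordinate component the weight $b$, equal to the number of lower $u$ and upper $r$ indices minus the number of lower $r$ and upper $u$ indices. A tensor has \textit{level} $j$ if each component is a polynomial in $r$ of degree at most $b-j$, and vanishes if $b<j$.

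The metrics \eqref{product}, \eqref{vsi} and \eqref{ORR}, their inverses and their volume forms have level 0. Levels add under products and are preserved by contractions. The derivatives $\partial_r$ and $\partial_i$ preserve the level, while $\partial_u$ raises it by one. Hence covariant derivatives preserve the level.

The terms containing $H$ have level 2, and the potential \eqref{nullA} has level 1. Scalars of level 1, vectors of level 2 and rank-2 tensors of level 3 vanish. A rank-2 tensor of level 2 is $\chi\,\de u^2$ with $\chi_{,r}=0$.

\subsection{Families (II) and (IV)}

Expand about the background with $H=0$ and $\mathcal A=0$, on which $\Jc$ vanishes for the same reason as for the meron. By boost and rotation invariance, the background value of $\Gc$ is a constant combination of $T$ and $g$ in family (II). In family (IV) it is a multiple of $g$, because a complex isometry exchanges the two factors; cf.\ \cite{HMPP}.

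Only terms linear in $H$ or quadratic in $\mathcal A$ can be added, and they contain no $u$-derivatives. Terms linear in $\mathcal A$ are absent because $\lie$ is traceless. The result is invariant under translations of $u$ and orientation-preserving isometries of $\gamma$. Thus
\[
\Gc-b_1T-b_2g=\big[\psi(\Delta)H+\mathcal B\big]\de u^2,
\]
where $\psi$ is a polynomial, $\mathcal B$ is an invariant quadratic expression in $\de\mathcal A$ and its derivatives, and $b_1=0$ in family (IV). A constant $H$ does not change the local geometry, so $\psi(0)=0$. This settles family (II), where $\Delta H=0$ and $\mathcal B=0$.

In family (IV), $\Delta H=-\kappa_0\En$ and $\Delta\En=c_0\En$, so $\psi(\Delta)H$ is a constant multiple of $\En$. Since $f$ is holomorphic, the jet of $\de\mathcal A$ consists of the holomorphic covariant derivatives $\nabla^jf$, of spin $j+1$, and their conjugates. So $\mathcal B$ is a combination of the norms $|\nabla^jf|^2$. The Laplacian of $|\nabla^jf|^2$ is a nonzero multiple of $|\nabla^{j+1}f|^2$ plus a combination of the lower norms. By induction, all these norms are constant multiples of $\En$.

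Finally, $\Jc$ would be $\de u$ times a rotation-invariant expression linear in the $\nabla^jf$ and their conjugates. There is no such expression.

\subsection{Families (III) and (V)}

Here $\varphi_{AB}$ and $\Psi_{ABCD}$ have level 1. By the Ricci identities and the field equations, every covariant is a polynomial in their totally symmetrized derivatives $\varphi^{(j)}$, $\Psi^{(j)}$ and the conjugates; see Sec.~5.10 of \cite{PR}. These have valences $(j+2,j)$ and $(j+4,j)$.

By the level count, $\Jc$ can only be linear in $\varphi^{(j)}$ or its conjugate. None of these has valence $(1,1)$, so $\Jc=0$. The trace of $\Gc$ is constant. Its tracefree part has valence $(2,2)$, so it contains no linear terms and is quadratic.

A product of two symmetric spinors contains the valence $(2,2)$ at most once. Gauge invariance excludes the products $\varphi\Psi$, and the valences exclude $\Psi\bar\Psi$. The remaining possibilities, with their conjugates, are
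\begin{gather*}
\mathcal T_j=\varphi^{(j)}\!\cdot\bar\varphi^{(j)}\quad(j\geq0),\\
\mathcal U_j=\Xi^{(j)}\!\cdot\Xi^{(j)},\qquad\mathcal U'_j=\Xi^{(j+1)}\!\cdot\Xi^{(j-1)}\quad(j\geq1).
\end{gather*}
Here $\Xi$ stands for $\varphi$ or $\Psi$, and the dot denotes the $(2,2)$ part.

Apply $\nabla_a\nabla_b$ to the complete contraction of $\Xi^{(j-1)}$ with itself, which is a vanishing scalar. This expresses $\mathcal U_j'$ through $\mathcal U_j$ and terms with fewer derivatives. Similarly, $\Box\mathcal T_j$ and $\Box\mathcal U_j$ are nonzero multiples of $\mathcal T_{j+1}$ and $\mathcal U_{j+1}$, up to terms with fewer derivatives. Commutators produce only such terms, with coefficients polynomial in $\Lambda$, or terms of level 3.

By induction, the tracefree part of $\Gc$ is a constant combination of powers of $\Box$ applied to $T$, to the two tensors $\mathcal U_1$ and to their conjugates. This reduction extends the treatment of type III vacuum metrics in \cite{HPP17}.

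In a Kundt spacetime, the $\iota_A$ component of $\nabla_ao_A$ is $\pm\tau\ell_a$. It follows that
\begin{align*}
\ip{\nabla_a\varphi^{AB}}{\nabla_b\varphi_{AB}}&\propto\tau^2\ip{\Phi_2}{\Phi_2}\,\ell_a\ell_b,\\
\nabla_a\Psi^{ABCD}\,\nabla_b\Psi_{ABCD}&\propto\tau^2\Psi_3^2\,\ell_a\ell_b,
\end{align*}
with numerical coefficients. These are the two tensors $\mathcal U_1$. In family (III) they vanish because $\tau=0$. In family (V) we have $\Psi_3=0$ and the first condition in \eqref{chiral}, so both are constant multiples of $T$.

In both families \eqref{eigen} holds by Lemma \ref{profiles}. By \eqref{box}, $\Box T$ is then a constant multiple of $T$. This completes the proof of Theorem \ref{main}.\hfill$\square$

\section{Consequences for higher-order theories}\label{consequences}

Consider \eqref{action} with constants $\tilde\Lambda,\tilde\kappa_0$ and any $L$. A universal field with parameters $\Lambda,\kappa_0$ solves this theory exactly if and only if
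\begin{equation}
\kappa_0=\tilde\kappa_0+b_1,\qquad\Lambda=\tilde\Lambda-b_2.
\end{equation}
Since all invariants are constant, the same holds when $L$ is a function of finitely many invariants that is smooth near their values on the solution.

Suppose now that all higher-order corrections vanish, as in \cite{K}. Then $L=R^2$ gives $\Lambda=0$, which leaves families (II) and (III). The trace of $\Gc[T_{ab}T^{ab}]$ is nonzero in family (II). In family (III) the Bach tensor is proportional to $c_0T$, so all $\xi_j$ vanish and $\mathcal A$ is affine on the wave fronts. These are precisely the four-dimensional solutions of \cite{K}.

The theorem also gives several general restrictions. The static meron is the only non-null universal field that is not abelian. There are no null universal fields with $\Lambda>0$, and none of Petrov type III with $\Lambda\neq0$.

Finally, the possible geometries depend on the gauge group. In family (V) with $k<0$, the values of $f$ span a space of even dimension, and $\ip ff=0$. For $\lie=\mathfrak{su}(2)$ this would require a totally isotropic plane in $\mathbb C^3$, so only $k=0$ occurs. For $\lie=\mathfrak{su}(3)$, let $v,v'$ be root vectors of equal norm for the two simple roots. Then
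\begin{equation}
w=\frac{1+\zeta\bar\zeta}{1-\zeta\bar\zeta},\qquad f=\frac{v+\zeta v'}{(1-\zeta)^3},\qquad H=-\frac{\kappa_0\En}{4|K|w}
\end{equation}
defines a nonabelian universal wave with $k<0$.

\appendix*
\section{Profiles of the null waves}

\begin{lemma}\label{profiles}
Let $f\not\equiv0$ be a local holomorphic function with values in $\lie_{\mathbb C}$. Let $w>0$ be either constant or a nonconstant solution of \eqref{hess}. Then $\chi=P^2|f|^2/w$ satisfies $\Delta\chi=c_0\chi$ with $c_0$ constant if and only if one of the following holds.
\begin{itemize}
\item[\rm(a)] $K=0$, $w$ is constant, and $f$ is \eqref{fIII} with $4|\xi_j|^2=c_0$.
\item[\rm(b)] $K<0$, $w$ is constant, $f$ is \eqref{fIV}, and $c_0=2|K|$.
\item[\rm(c)] $K<0$, $w$ is \eqref{wV} with $k\leq0$, $f$ is \eqref{fV}, and $c_0=6|K|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $p=2$ and $Q=P$ if $w$ is constant. Otherwise put $p=3$, and note that $w=Q/P$ with $Q=\alpha(1-\epsilon\zeta\bar\zeta)+\bar\beta\zeta+\beta\bar\zeta$. Up to a constant factor, $\chi=\Omega|f|^2$ with $\Omega=P^3/Q$.

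In cases (b) and (c), orthogonality gives
\begin{equation}\label{poisson}
\chi=\sum_ja_j\Big(\frac{P}{|1-\bar\zeta_j\zeta|^2}\Big)^p,\qquad a_j>0.
\end{equation}
Each term has eigenvalue $p(p-1)|K|$. Case (a) is checked directly, so it remains to prove the converse.

An identity between real-analytic functions can be polarized, by replacing $\bar\zeta$ with an independent variable $\bar\eta$. In particular, two holomorphic maps with the same norm differ by a linear isometry between the spans of their values.

If $K=0$ and $w$ is constant, the equation is $4|f'|^2=c_0|f|^2$. Then $f$ is constant, or $f'=\frac12\sqrt{c_0}\,Uf$ with $U$ unitary on the span of $f$. Diagonalizing $U$ gives (a). We exclude this case from now on.

\medskip\noindent\textit{Step 1: $f$ continues analytically along all paths avoiding a finite set.}

If $K=0$, we may take $w=x$, a Cartesian coordinate. Then $(\Delta-c_0)(x\chi)=2\chi_{,x}$, so $(\Delta-c_0)^2|f|^2=0$. At any point, the numbers $|f^{(j)}|^2=4^{-j}\Delta^j|f|^2$ thus obey a linear recurrence with constant coefficients. They grow at most exponentially, so $f$ is entire.

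If $K\neq0$, write $|f|^2=\sum_a|f_a|^2$ with linearly independent scalar functions $f_a$. We claim that each $f_a'$ lies in the span of the $f_b$ over the field $\mathbb C(\zeta)$ of rational functions. Otherwise some $\mathbb C(\zeta)$-linear functional annihilates all $f_b$ and maps the $f_a'$ to rational functions $r_a$, not all zero. Apply it to the polarized equation at fixed $\eta$. This gives
\[
\sum_ar_a(\zeta)\,\partial_{\bar\eta}\big[\Omega(\zeta,\bar\eta)\overline{f_a(\eta)}\big]=0.
\]
So for generic $\zeta$, the function $\bar\eta\mapsto Q/P^3$ lies in the finite-dimensional span of the $\overline{f_a(\eta)}$. But this function has a pole at $\bar\eta=-\epsilon/\zeta$, so different values of $\zeta$ give linearly independent functions. This contradiction proves the claim.

Hence $f$ solves a first-order linear system with rational coefficients, and it can be continued wherever these are regular.

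\medskip\noindent\textit{Step 2: the geometry and the eigenvalue.}

Suppose that $p=3$ and that $Q$ vanishes on a real curve along which $P\neq0$. Continue the equation to a generic point of this curve, where $f\neq0$. The term $2P^3|f|^2|\nabla Q|^2/Q^3$ in $\Delta\chi$ cannot be cancelled. This excludes nonconstant $w$ unless $K<0$ and $\alpha\geq|\beta|$.

In the remaining cases, continue $(\zeta,\bar\eta)$ to a generic point of the complex curve $P=0$. There $\chi$ vanishes to some integer order $j\geq p$, and the leading term of the equation gives
\[
c_0=-Kj(j-1).
\]
For $K>0$, where $w$ is constant, this is negative. That contradicts the Bochner inequality $\Delta(P^2|f|^2)\geq2KP^2|f|^2$. So $K<0$. We may then take $\eta=\zeta$ on the unit circle, where $|f|^2\neq0$ generically. Thus $j=p$ and $c_0=p(p-1)|K|$.

\medskip\noindent\textit{Step 3: the profile.}

By an isometry, move the base point to $\zeta=0$, and write $\chi=P^p\sum\chi_{jl}\zeta^j\bar\zeta^l$. The equation becomes
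\[
(j+1)(l+1)\chi_{j+1,l+1}=(j+p)(l+p)\chi_{jl}.
\]
So $\chi_{jj}$ and $\chi_{j,j\pm1}$ grow at most polynomially. The same is then true of the diagonal Taylor coefficients of $|f|^2$, which are $|f^{(j)}(0)/j!|^2$. Hence $f$ is holomorphic in the whole disc, and $\chi$ is a nonnegative eigenfunction on the hyperbolic plane.

By Karpelevich's theorem \cite{karpelevich}, a nonnegative eigenfunction with eigenvalue $p(p-1)|K|$, $p\geq\frac12$, has the form
\[
\chi=\int\Big(\frac{P}{|1-e^{-i\theta}\zeta|^2}\Big)^p\de\mathsf m(\theta)
\]
for a positive measure $\mathsf m$ on the circle. For $p=2,3$, the kernel $P^{2p-1}|1-e^{-i\theta}\zeta|^{-2p}$ is, up to normalization, an approximate identity as $|\zeta|\to1$. So $P^{p-1}\chi$ converges weakly to a positive multiple of $\mathsf m$.

By Step 1, $\chi=O(P^p)$ near all but finitely many points of the circle. Thus $\mathsf m$ has finite support, which is \eqref{poisson}. This determines $|f|^2$. Comparing with the norms of \eqref{fIV} and \eqref{fV}, whose scalar coefficient functions are linearly independent, gives (b) and (c).
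\end{proof}

\end{document}
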